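\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GF}{\mathcal{G}}
\newcommand{\GR}{G^{\diamond}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\title{The critical $Z$-invariant Ising model via dimers:\\
a short proof in the periodic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boutillier and de Tili\`ere computed the free energy and the limiting Gibbs
measure of the dimer model associated with a periodic critical $Z$-invariant
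Ising model. They also showed that its characteristic polynomial is
proportional to that of the Laplacian, and defines a Harnack curve of genus
$0$. We give short proofs of all these statements. A positivity argument
replaces the analysis of the singular Kasteleyn matrix on the torus. The two
polynomials are identified by block triangular factorizations. The Harnack
property follows from a maximum principle, with no use of the theory of
bipartite dimers.
\end{abstract}

\section{Introduction}

Fisher's correspondence \cite{Fisher} turns the Ising model on a planar graph
into a dimer model, to which Pfaffian methods apply. Boutillier and
de Tili\`ere \cite{BdT} used it to solve the \emph{critical $Z$-invariant Ising
model} on periodic graphs. The purpose of this paper is to give an elementary
proof of their two main theorems.

Let $G$ be a $\ZZ^2$-periodic isoradial graph, $\GF$ its Fisher graph with the
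critical weights $\nu$, and $K$ the Kasteleyn matrix of $\GF$. These objects
are defined in Sections \ref{sec:ising} and \ref{sec:fisher}. A \emph{dimer
configuration} is a perfect matching. On the torus $\GF_n=\GF/n\ZZ^2$, the
weight of a configuration $M$, the \emph{partition function} and the
\emph{Boltzmann measure} are:
\[
\nu(M)=\prod_{e\in M}\nu_e,\qquad \cZ_n=\sum_M\nu(M),\qquad
\cP_n(M)=\frac{\nu(M)}{\cZ_n}.
\]
Write $\widehat K(z,w)$ for the Fourier transform of $K$, and
$P=\det\widehat K$ for the \emph{dimer characteristic polynomial}. The symbol
$\int_{\TT^2}$ stands for integration over the unit torus against the
probability measure $\frac{1}{(2\pi i)^2}\frac{dz}{z}\frac{dw}{w}$.

\begin{thm}[\cite{BdT}]\label{thm:1}\leavevmode
\begin{enumerate}
\item The free energy is given by
$\displaystyle -\lim_{n\to\infty}\frac1{n^2}\log\cZ_n=-\frac12\int_{\TT^2}\log P$.
\item The measures $\cP_n$ converge weakly to a translation invariant ergodic
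Gibbs measure $\cP$. It is the only probability measure such that, for all
distinct edges $e_1=u_1v_1,\dots,e_m=u_mv_m$,
\begin{equation}\label{eq:local}
\cP(e_1,\dots,e_m\in M)=\Bigl(\prod_{j=1}^mK_{u_j,v_j}\Bigr)\Pf\bigl((K^{-1})_E\bigr).
\end{equation}
Here $K^{-1}$ is given by \eqref{eq:inverse}, and the subscript $E$ selects the
rows and columns $v_1,u_1,\dots,v_m,u_m$, in this order.
\end{enumerate}
\end{thm}

As in the bipartite case \cite{CKP,KOS}, the starting point is the expression
of $\cP_n$ as a sum of four Pfaffians. They are of two kinds.
\begin{enumerate}
\item Three come from invertible matrices and lead to Riemann sums. For these
we follow \cite{CKP,BdT}.
\item The fourth comes from a singular matrix, and is the main difficulty in
\cite{BdT}. It is bounded there by expanding minors with the Cauchy--Binet
formula, and by a fine comparison of two products over roots of unity. We do
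not estimate it. Instead, we observe that the other three terms define a
\emph{positive} measure which is at least $\frac12\cP_n$, and conclude by
ergodicity.
\end{enumerate}

The information needed on $P$ comes from the second theorem. Let $\Delta$ be
the critical Laplacian of $G$, and $P_\Delta=\det\widehat\Delta$.

\begin{thm}[\cite{BdT}]\label{thm:2}
One has $P=cP_\Delta$ for a constant $c\neq0$. The zero set of $P$ is a Harnack
curve of genus $0$. It meets $\TT^2$ only at $(1,1)$, which is a point of
multiplicity $2$.
\end{thm}

The proof in \cite{BdT} uses cycle-rooted spanning forests, functions in the
kernel of $K$ built in a companion paper, and a comparison of Newton polygons.
Cimasoni \cite{Cim12} later obtained the identity, with its constant, from a
combinatorial expansion of the Kac--Ward determinant, and de Tili\`ere
\cite{dT13} from an explicit correspondence between configurations. Matrix
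relations passing through an auxiliary bipartite graph are given in
\cite{Dub,Cim15,dT21}. The Harnack property is deduced in \cite{BdT}, and for
other periodic Ising models in \cite{CDC,Li}, from the theorems of Kenyon,
Okounkov and Sheffield on bipartite dimers \cite{KOS,KO}. For the massive
Laplacian, it is obtained from an explicit parametrization in \cite{BdTR}.

We use none of these results. Our argument has two parts.
\begin{enumerate}
\item Discrete integration acts on quasiperiodic discrete holomorphic
functions, and so has an eigenvector. Hence every point of the Laplacian
spectral curve comes from a discrete exponential, which gives the genus. The
Harnack property is read off at a vertex where the ratio of two exponentials
has maximal modulus.
\item After local row and column operations, the determinants of $\widehat K$
and $\widehat\Delta$ both reduce to that of the discrete Cauchy--Riemann
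operator, by one and the same lemma of linear algebra.
\end{enumerate}

Several ingredients are classical, and we reprove what we need of them.
Discrete integration is due to Duffin \cite{Duffin}, and discrete exponentials
on rhombic tilings to Mercat and Kenyon \cite{Mercat,Kenyon}; the two notions
are related in \cite{Mercat}. The lemma of linear algebra expresses the
triviality of the Reidemeister torsion of the torus (see \cite{Milnor} for this
notion). The local operations are close to those of \cite{Cim12,Dub}, and
include the half-angle change of variables behind s-holomorphicity
\cite{CS,Lis,Cim15}. To our knowledge, the positivity argument, this use of
torsion, and the proofs of the genus and of the Harnack property are new.

Beyond textbook facts, only two results are quoted: Kasteleyn's formula on the
torus (Theorem \ref{thm:kast}), and the equivalence of the usual definitions
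of a Harnack curve (Section \ref{sec:char}).

\medskip
\noindent\textbf{Outline of the paper}
\begin{description}
\item[Section \ref{sec:ising}:] Isoradial graphs and critical coupling constants.
\item[Section \ref{sec:fisher}:] The Fisher graph and an explicit Kasteleyn orientation.
\item[Section \ref{sec:periodic}:] Proof of Theorem \ref{thm:1}, given the results of Section \ref{sec:char}.
\item[Section \ref{sec:char}:] Proof of Theorem \ref{thm:2}.
\end{description}

\section{The critical $Z$-invariant Ising model}\label{sec:ising}

A planar graph $G\subset\CC$ is \emph{isoradial} if each face is inscribed in a
unit circle whose center belongs to the face. These centers are taken as the
vertices of the dual graph $G^*$. Joining each center to the vertices of its
face gives the \emph{diamond graph} $\GR$. Its faces are unit rhombi, one for
each edge $e$ of $G$, and $2\theta_e$ denotes the angle of this rhombus at the
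endpoints of $e$. The critical $Z$-invariant Ising model has coupling constants
\[
J_e=\frac12\log\frac{1+\sin\theta_e}{\cos\theta_e}.
\]
They are positive and finite, that is, $0<\theta_e<\pi/2$. We assume that $G$
is invariant under a lattice of translations, identified with $\ZZ^2$, with
finite quotient.

The following notation is used throughout. An oriented edge $e$ of $G$ goes
from $v$ to $v'$, with the dual vertex $f$ on its right and $f'$ on its left.
Its rhombus is thus $v,f,v',f'$ in counterclockwise order, and
\begin{equation}\label{eq:diag}
f'-f=i\tan\theta_e\,(v'-v).
\end{equation}
The reversed edge is $\bar e$, and $e^+$ is the next edge out of $v$ in
counterclockwise order. Adding up the angles at a vertex of $\GR$ gives:
\begin{equation}\label{eq:angles}
\sum\theta_e=\pi\ \text{ around a vertex of }G,\qquad
\sum\Bigl(\frac\pi2-\theta_e\Bigr)=\pi\ \text{ around a face of }G.
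\end{equation}

\section{The dimer model on the Fisher graph}\label{sec:fisher}

The \emph{Fisher graph} $\GF$, in the version of \cite{BdT}, has a triangle
$t_e,a_e,b_e$ near the origin of each oriented edge $e$, with $t_e$ on $e$,
$a_e$ on its right and $b_e$ on its left. Its other edges are the
$b_ea_{e^+}$ and the $t_et_{\bar e}$. The edge $t_et_{\bar e}$ has weight
$\nu_e=\coth J_e=\cot(\theta_e/2)$, and all other edges have weight $1$.

A \emph{Kasteleyn matrix} is a skew-symmetric matrix whose entries are the
weights up to sign on the edges, and $0$ elsewhere, such that an odd number of
positive entries is met when going clockwise around any face. The geometry
provides one. Choose, periodically, a square root $\eta_e$ of the direction
$(v'-v)/|v'-v|$ of each oriented edge, and set
\begin{equation}\label{eq:signs}
\sigma_e=i\,\frac{\eta_{\bar e}}{\eta_e},\qquad
\rho_e=e^{-i(\theta_e+\theta_{e^+})/2}\,\frac{\eta_{e^+}}{\eta_e}.
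\end{equation}
Both numbers have square $1$, and $\sigma_{\bar e}=-\sigma_e$. Let $K$ be the
skew-symmetric matrix given by:
\begin{equation}\label{eq:K}
K_{t_e,a_e}=K_{a_e,b_e}=K_{b_e,t_e}=1,\qquad K_{b_e,a_{e^+}}=\rho_e,\qquad
K_{t_e,t_{\bar e}}=\sigma_e\nu_e .
\end{equation}

\begin{lem}\label{lem:orient}
One has $\prod\rho_e=-1$ around each vertex of $G$, and $K$ is a Kasteleyn matrix.
\end{lem}

\begin{proof}
Each triangle has three positive clockwise entries. The other faces have even
length, so the condition is that their signs have product $-1$. For the face
surrounding a vertex of $G$, this product is
$\prod\rho_e=e^{-i\sum\theta_e}=-1$, by \eqref{eq:angles}. A face coming from a
face of $G$ is bounded by paths $t_e,t_{\bar e},b_{\bar e},a_{e'},t_{e'}$ with
$e'=\bar e^{\,+}$. Such a path contributes
$\sigma_e\rho_{\bar e}=ie^{-i(\theta_e+\theta_{e'})/2}\eta_{e'}/\eta_e$, so the
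product is $e^{i\sum(\pi/2-\theta_e)}=-1$.
\end{proof}

\section{Critical dimer model on the infinite periodic graph}\label{sec:periodic}

\subsection{Characteristic polynomial and inverse Kasteleyn matrix}

Let $(z,w)\in(\CC^*)^2$. A function $g$ on the vertices, edges or faces of a
periodic graph is \emph{$(z,w)$-quasiperiodic} if
$g(p+(x,y))=z^{-x}w^{-y}g(p)$ for all $(x,y)\in\ZZ^2$. It is determined by its
values on a fundamental domain. A periodic operator of finite range therefore
acts on such functions by a finite matrix of Laurent polynomials, its
\emph{Fourier transform}. If $(v,x,y)$ denotes the translate by $(x,y)$ of a
vertex $v$ of the fundamental domain, then
\[
\widehat K(z,w)_{v,v'}=\sum_{x,y}K_{(v,x,y),(v',0,0)}\,z^xw^y .
\]
This matrix has even size, and $\widehat K(z,w)^t=-\widehat K(z^{-1},w^{-1})$.

Write $\one=(1,1)$ and $r=|z-1|+|w-1|$. All that we need from Section
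\ref{sec:char} is that, for some $\kappa>0$,
\begin{equation}\label{eq:node}
P(\one)=0\qquad\text{and}\qquad P\geq\kappa r^2\ \text{ on }\TT^2.
\end{equation}
Theorem \ref{thm:char} gives this for $P$ or for $-P$. The sign is the right
one because $P(-1,-1)$ is the square of a real Pfaffian.

As observed in \cite{BdT}, the matrix $\widehat K(\one)$ is skew-symmetric,
singular and of even size, so its corank is at least $2$. All cofactors of
$\widehat K$ thus vanish at $\one$, and \eqref{eq:node} gives
$\widehat K^{-1}=O(1/r)$ on $\TT^2$. Since $1/r$ is integrable, we may define:
\begin{equation}\label{eq:inverse}
K^{-1}_{(v,x,y),(v',x',y')}=\int_{\TT^2}\bigl(\widehat K(z,w)^{-1}\bigr)_{v,v'}\,z^{x'-x}w^{y'-y}.
\end{equation}

\begin{rem}
Two Kasteleyn orientations differ on an even number of edges of each face.
Hence any other periodic Kasteleyn matrix is $\gamma K\gamma$, where $\gamma$
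is a diagonal matrix of signs, quasiperiodic for some
$(s_1,s_2)\in\{\pm1\}^2$. This replaces $P(z,w)$ by $P(s_1z,s_2w)$ and $K^{-1}$
by $\gamma K^{-1}\gamma$, so the formulas of Theorem \ref{thm:1} are unchanged.
Theorem \ref{thm:2}, here as in \cite{BdT}, refers to the one class of
orientations, out of four, for which the zero is at $\one$.
\end{rem}

\subsection{The four Kasteleyn matrices of the torus}

Let $n$ be large and $s\in\{\pm1\}^2$. Consider the functions which are
multiplied by $s_1$ and $s_2$ under the translations $(n,0)$ and $(0,n)$. Let
$K_n^s$ be the matrix of $K$ on this space, indexed by the vertices in a box of
$n\times n$ fundamental domains centered at the origin. These four matrices
represent the four classes of Kasteleyn orientations of $\GF_n$. Expanding their
Pfaffians defines signs $\sgn_s(M)=\pm1$:
\[
\Pf K_n^s=\sum_M\sgn_s(M)\,\nu(M).
\]

\begin{thm}[\cite{Kast,Tesler,CR}]\label{thm:kast}
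There are signs $\varepsilon_s$, depending on $n$ but not on the edge weights,
such that $2\cZ_n=\sum_s\varepsilon_s\Pf K^s_n$ for all edge weights.
Equivalently, $\sum_s\varepsilon_s\sgn_s(M)=2$ for every dimer configuration
$M$ of $\GF_n$.
\end{thm}

The space on which $K_n^s$ acts is the direct sum of the spaces of
$(z,w)$-quasiperiodic functions with $(z^n,w^n)=s$. Therefore
\begin{equation}\label{eq:prod}
\det K_n^s=\prod_{(z^n,w^n)=s}P(z,w).
\end{equation}
By \eqref{eq:node}, $\Pf K_n^{\one}=0$, while $K_n^s$ is invertible for
$s\neq\one$. The entries of its inverse are given by \eqref{eq:inverse}, with
the integral replaced by the average over the $n^2$ points $(z^n,w^n)=s$.

\begin{lem}\label{lem:riemann}
For $s\neq\one$, one has $n^{-2}\log\det K_n^s\to\int_{\TT^2}\log P$, and
$(K_n^s)^{-1}\to K^{-1}$ entry by entry.
\end{lem}

\begin{proof}
Each of these quantities is a Riemann sum of a function which is continuous
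away from $\one$ and is $O(1/r)$. View it as the integral of a step function,
constant on the squares of side $2\pi/n$ centered at the sample points. At a
sample point, $z^n$ or $w^n$ is $-1$, so $r\geq2/n$. On each square, $r$ is
therefore at most $1+\pi$ times its value at the center. Hence the step
functions are $O(1/r)$ uniformly in $n$, and dominated convergence applies.
\end{proof}

\subsection{Free energy and Gibbs measure: proof of Theorem \ref{thm:1}}

\noindent\underline{\emph{Proof of Part 1.}}
We have $|\Pf K_n^s|\leq\cZ_n$ and $\Pf K_n^{\one}=0$. By Theorem \ref{thm:kast},
\[
\max_{s\neq\one}|\Pf K_n^s|\leq\cZ_n\leq\frac32\max_{s\neq\one}|\Pf K_n^s|,
\]
and the result follows from Lemma \ref{lem:riemann}.

\medskip
\noindent\underline{\emph{Proof of Part 2.}}
We lift configurations of $\GF_n$ to periodic ones, so that all measures live
on the compact space of dimer configurations of $\GF$. Leave out the singular
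term of Theorem \ref{thm:kast}, and set
\[
\cQ_n(M)=\frac12\sum_{s\neq\one}\varepsilon_s\sgn_s(M)\,\cP_n(M)
=\Bigl(1-\frac12\varepsilon_{\one}\sgn_{\one}(M)\Bigr)\cP_n(M).
\]
The factor in parentheses is $\frac12$ or $\frac32$, and $\Pf K_n^{\one}=0$.
Thus $\cQ_n$ is a probability measure, and
\begin{equation}\label{eq:dom}
\cP_n\leq2\,\cQ_n .
\end{equation}

\emph{The measures $\cQ_n$ converge.} Fix disjoint edges $e_1,\dots,e_m$ (if
two of them meet, both sides of \eqref{eq:local} vanish). For large $n$,
Jacobi's formula for Pfaffian minors gives
\[
\cQ_n(e_1,\dots,e_m\in M)=\sum_{s\neq\one}\frac{\varepsilon_s\Pf K_n^s}{2\cZ_n}
\Bigl(\prod_{j=1}^mK_{u_j,v_j}\Bigr)\Pf\bigl(((K_n^s)^{-1})_E\bigr).
\]
The three fractions are bounded and add up to $1$. By Lemma \ref{lem:riemann},
the sum tends to the right-hand side of \eqref{eq:local}. The indicators of
these cylinder events span all local functions. So $\cQ_n$ converges weakly to
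a probability measure $\cP$, which is characterized by \eqref{eq:local}.

\emph{The limit is ergodic.} Formula \eqref{eq:local} is translation invariant.
By the Riemann--Lebesgue lemma, $K^{-1}_{u,v}\to0$ as the distance from $u$ to
$v$ grows. When one of two finite sets of edges is translated to infinity, the
Pfaffian of their union thus tends to the product of their Pfaffians. Hence
$\cP$ is mixing, and in particular ergodic.

\emph{The measures $\cP_n$ have the same limit.} Let $\mu$ be a subsequential
limit of $(\cP_n)$. It is translation invariant, as each $\cP_n$ is, and
$\mu\leq2\cP$ by \eqref{eq:dom}. Its density with respect to $\cP$ is then
translation invariant, hence constant by ergodicity. So $\mu=\cP$, and
$\cP_n\to\cP$ by compactness.

\emph{The limit is a Gibbs measure.} Let $\Lambda$ be a finite set of edges and
$n$ be large. Under $\cP_n$, given the state of the edges in any fixed finite
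set disjoint from $\Lambda$ and containing all edges adjacent to it, each
admissible configuration in $\Lambda$ has probability proportional to its
weight. This is a linear relation between probabilities of local events, so it
passes to the limit. \qed

\section{Characteristic polynomial and Laplacian}\label{sec:char}

The \emph{critical Laplacian} \cite{Kenyon} is
$(\Delta h)(v)=\sum_{e=vv'}\tan\theta_e\,(h(v')-h(v))$. Its \emph{spectral
curve} $\cC$ is the zero set of $P_\Delta$ in $(\CC^*)^2$.

We use the standard characterization of Harnack curves
\cite[Theorem 1]{MR}. Consider an irreducible Laurent polynomial with real
coefficients, whose Newton polygon has positive area. Its zero set is a
(possibly singular) \emph{Harnack curve} if and only if the map
$(z,w)\mapsto(|z|,|w|)$ is at most two-to-one on it. Genus means geometric
genus. The following statement contains Theorem \ref{thm:2}.

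\begin{thm}\label{thm:char}\leavevmode
\begin{enumerate}
\item The curve $\cC$ is a Harnack curve of genus $0$, on which $\one$ has
multiplicity $2$. Moreover $\det(-\widehat\Delta)\geq\kappa r^2$ on $\TT^2$,
for some $\kappa>0$.
\item One has $P=cP_\Delta$ for a real constant $c\neq0$.
\end{enumerate}
\end{thm}

From now on, operators act on $(z,w)$-quasiperiodic functions and we omit the
hats. We write $F\doteq F'$ if two Laurent polynomials differ by a factor
$cz^aw^b$ with $c\neq0$.

\subsection{Discrete forms and the Cauchy--Riemann operator}

Consider either of the graphs $G^*$ and $\GR$. Let $C^0$, $C^1$ and $C^2$ be
the spaces of quasiperiodic functions on its vertices, on its oriented edges
(changing sign under reversal), and on its faces. Define $d_0:C^0\to C^1$ by
$(d_0g)(pq)=g(q)-g(p)$, and $d_1:C^1\to C^2$ as the counterclockwise sum around
each face.

\begin{lem}\label{lem:torsion}\leavevmode
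\begin{enumerate}
\item If $(z,w)\neq\one$, then $d_0$ is injective, $d_1$ is surjective, and
$\ker d_1=\operatorname{im}d_0$.
\item For all matrices $X$, $Y$ of Laurent polynomials which make the block
matrices below square,
\[
\det\begin{pmatrix}d_0&X\end{pmatrix}\doteq\det(d_1X),\qquad
\det\begin{pmatrix}Y\\ d_1\end{pmatrix}\doteq\det(Yd_0).
\]
\end{enumerate}
\end{lem}

\begin{proof}
A nonzero constant is not $(z,w)$-quasiperiodic, so $d_0$ is injective. Up to
sign, the transpose of $d_1$ is the operator $d_0$ of the dual graph at
$(z^{-1},w^{-1})$, so $d_1$ is surjective. Finally $d_1d_0=0$, and
$\dim C^1=\dim C^0+\dim C^2$ by Euler's formula on the torus. This proves
Part 1.

Since $d_1d_0=0$, the product of the two block matrices is block triangular:
\begin{equation}\label{eq:block}
\det\begin{pmatrix}Y\\ d_1\end{pmatrix}\det\begin{pmatrix}d_0&X\end{pmatrix}
=\det(Yd_0)\det(d_1X).
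\end{equation}
For each point $\alpha\neq\one$, Part 1 provides constant matrices
$X_\alpha$, $Y_\alpha$ such that $d_1X_\alpha$ and $Y_\alpha d_0$ are
invertible at $\alpha$. For this pair, all four determinants in
\eqref{eq:block} are nonzero at $\alpha$. By \eqref{eq:block} for the pair
$X_\alpha$, $Y_\beta$, the rational function
\[
\tau=\det\begin{pmatrix}d_0&X_\alpha\end{pmatrix}\Big/\det(d_1X_\alpha)
=\det(Y_\beta d_0)\Big/\det\begin{pmatrix}Y_\beta\\ d_1\end{pmatrix}
\]
depends neither on $\alpha$ nor on $\beta$. It thus has no zero and no pole in
$(\CC^*)^2\setminus\{\one\}$. The zeros and poles of a rational function form
curves, so there are none in $(\CC^*)^2$, and $\tau\doteq1$. The two identities
follow from \eqref{eq:block}, with $Y=Y_\beta$ and with $X=X_\alpha$
respectively.
\end{proof}

On $\GR$, define $A:C^0\to C^1$ by $(Ag)(pq)=(q-p)(g(p)+g(q))$. The
\emph{Cauchy--Riemann operator} is $\dbar=d_1A$. On the rhombus $v,f,v',f'$, it
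reads:
\begin{equation}\label{eq:CR}
\dbar g=(f'-f)\bigl(g(v')-g(v)\bigr)-(v'-v)\bigl(g(f')-g(f)\bigr).
\end{equation}
Divide this row by $v-v'$, and regard it as indexed by the edge $ff'$ of $G^*$.
List the vertices of $G^*$ before those of $G$. By \eqref{eq:diag}, the matrix
becomes $\begin{pmatrix}d_0&X\end{pmatrix}$, where $d_0$ is now that of $G^*$,
and $(Xh)(ff')=-i\tan\theta_e\,(h(v')-h(v))$. The edge $ff'$ turns
counterclockwise around $v$, so $d_1X=-i\Delta$. Lemma \ref{lem:torsion} for
$G^*$ yields:
\begin{equation}\label{eq:CRdet}
\det\dbar\doteq P_\Delta .
\end{equation}

\subsection{The spectral curve: proof of Part 1 of Theorem \ref{thm:char}}

\subsubsection{The unit torus}

For $(z,w)\in\TT^2$, the matrix $-\Delta$ is Hermitian. Its quadratic form is
$D(h)=\sum\tan\theta_e\,|h(v')-h(v)|^2$, summed over the edges of $G/\ZZ^2$.
Adding the increments of $h$ along fixed paths from $v$ to its translates by
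$(1,0)$ and $(0,1)$ gives $r\,|h(v)|\leq C\sqrt{D(h)}$ for every $v$. So the
smallest eigenvalue is at least a positive constant times $r^2$. At $\one$, the
kernel consists of the constants. The other eigenvalues are therefore positive
on all of $\TT^2$, and bounded away from $0$ by continuity. This proves that
$P_\Delta(\one)=0$ and $\det(-\Delta)\geq\kappa r^2$.

Consequently, in the coordinates $z=e^{i\alpha}$, $w=e^{i\beta}$, the Taylor
series of $\det(-\Delta)$ at $\one$ starts with a positive definite quadratic
form. In particular, $\one$ has multiplicity $2$.

\subsubsection{Genus and Harnack property}

Let $U=-U$ be the finite set of the unit vectors $q-p$, where $pq$ is an
oriented edge of $\GR$. The next lemma says that every point of $\cC$ comes
from a discrete exponential.

\begin{lem}\label{lem:exp}
For every $(z,w)\in\cC$, there are $\lambda\in\CC\setminus U$ and a nowhere
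vanishing $(z,w)$-quasiperiodic function $g$ on the vertices of $\GR$, such
that on every edge $pq$,
\begin{equation}\label{eq:exp}
(\lambda-u)\,g(q)=(\lambda+u)\,g(p),\qquad\text{where }u=q-p.
\end{equation}
\end{lem}

We first deduce the rest of Part 1 from this lemma.

\emph{Genus.} By \eqref{eq:exp}, $z$ and $w$ are the products of
$\frac{\lambda-u}{\lambda+u}$ along two fixed paths, joining a vertex to its
translates by $(1,0)$ and $(0,1)$. So the curve $\cC$ is contained in the image
of a rational map $\lambda\mapsto(z(\lambda),w(\lambda))$. The Zariski closure
of this image in $(\CC^*)^2$ is irreducible and of dimension at most $1$, hence
equal to $\cC$. By L\"uroth's theorem, $\cC$ has genus $0$.

It follows that $P_\Delta$ is, up to a monomial, a power of an irreducible
polynomial. Its Hessian at $\one$ is nondegenerate, so the exponent is $1$. For
the same reason, $P_\Delta$ is not a monomial times a polynomial in a single
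variable $z^aw^b$. Its Newton polygon thus has positive area.

\emph{Harnack property.} Set $m(\lambda)=2\lambda/(1+|\lambda|^2)$, and let
$\langle\cdot,\cdot\rangle$ be the Euclidean scalar product of the plane.
Equation \eqref{eq:exp} gives
\[
\left|\frac{g(q)}{g(p)}\right|^2=\frac{1+\langle m(\lambda),u\rangle}{1-\langle m(\lambda),u\rangle},
\]
which is a strictly increasing function of $\langle m(\lambda),u\rangle\in(-1,1)$.
Take two points of $\cC$ with the same $(|z|,|w|)$, and let $(\lambda,g)$ and
$(\lambda',g')$ be given by the lemma. Then $|g/g'|$ is periodic, so it attains
its maximum at a vertex $p$. For every edge vector $u$ leaving $p$, we obtain
\[
\langle m(\lambda)-m(\lambda'),u\rangle\leq0 .
\]
These vectors lie in no closed half-plane, because the rhombus angles at $p$
are smaller than $\pi$. Hence $m(\lambda')=m(\lambda)$, which means that
$\lambda'=\lambda$ or $\lambda'\bar\lambda=1$. Since the parameter determines
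the point, at most two points of $\cC$ have given moduli, and $\cC$ is a
Harnack curve.

\begin{proof}[Proof of Lemma \ref{lem:exp}]
For the point $\one$, take $\lambda=0$, with $g=1$ on $G$ and $g=-1$ on $G^*$.
Suppose now that $(z,w)\neq\one$. By \eqref{eq:CRdet}, the finite-dimensional
space $\ker\dbar$ is nonzero. For $g$ in this space, $d_1Ag=0$, so by Lemma
\ref{lem:torsion} there is a unique quasiperiodic function $Ig$ with
$d_0Ig=Ag$. Let $S$ be the sum of the four values of $g$ on a rhombus.
Averaging over the two paths between opposite vertices gives
\[
Ig(v')-Ig(v)=\tfrac12(v'-v)S,\qquad Ig(f')-Ig(f)=\tfrac12(f'-f)S .
\]
By \eqref{eq:CR}, $\dbar Ig=0$. Thus $I$ is an endomorphism of $\ker\dbar$, and
has an eigenvector $g\neq0$, with eigenvalue $\lambda$. The relation
$\lambda d_0g=Ag$ is exactly \eqref{eq:exp}. If $\lambda\notin U$, it shows
that $g$ vanishes nowhere, and we are done.

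It remains to exclude $\lambda\in U$. In this case, draw the plane with
$\lambda$ pointing upwards. By \eqref{eq:exp}, $g$ vanishes at the lower end of
each vertical edge. On any other edge it vanishes at both ends or at neither;
call the edge \emph{null} in the first case. So a rhombus with vertical sides
has a null bottom side, and any other rhombus has four null sides or none.
Starting from a vertical edge and crossing rhombi through opposite sides, we
get a chain of rhombi with vertical sides, which meets every vertical line. By
periodicity, every vertical line meets such rhombi at arbitrarily large
heights. Descending a vertical line that avoids the vertices, we conclude that
all the edges it crosses are null. Hence $g=0$, a contradiction.
\end{proof}

\subsection{The two polynomials: proof of Part 2 of Theorem \ref{thm:char}}

\emph{Removing the triangles.} On functions of the oriented edges of $G$ (with
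no symmetry assumed), let $\nu$ be multiplication by $\nu_e$, and set
\[
(Th)(e)=\sigma_e\,h(\bar e),\qquad (Rh)(e)=\rho_e\,h(e^+).
\]
The operator $R$ is block diagonal, with one block for each vertex of $G$. At a
vertex of degree $k$ we have $R^k=-1$, by Lemma \ref{lem:orient}. So
$\det(1-R^{\pm1})$ are nonzero constants. Ordering the vertices of $\GF$ by
their types $t,a,b$, we read from \eqref{eq:K} that
\[
K=\begin{pmatrix}\nu T&1&-1\\ -1&0&1-R^{-1}\\ 1&R-1&0\end{pmatrix},\qquad
K\begin{pmatrix}1-R&0&0\\ 1&1&0\\ -R&0&1\end{pmatrix}
=\begin{pmatrix}N&1&-1\\ 0&0&1-R^{-1}\\ 0&R-1&0\end{pmatrix},
\]
where $N=(1+\nu T)+(1-\nu T)R$. Hence $P\doteq\det N$.

\emph{Using the critical weights.} Identify the oriented edge $e$ of $G$ with
the edge $vf$ of $\GR$. Functions of oriented edges of $G$ become elements of
the space $C^1$ of $\GR$. The edges $e^+,\bar e,\bar e^{\,+}$ correspond to
$vf',v'f',v'f$, so that on the rhombus of $e$,
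\[
d_1h=h(e)-h(e^+)+h(\bar e)-h(\bar e^{\,+}).
\]
Define $L_\pm:C^1\to C^2$, on the same rhombus, by
\[
L_\pm h=\eta_e^{\pm1}h(e)+\eta_{\bar e}^{\pm1}h(\bar e).
\]
Since $\eta_{\bar e}/\eta_e=\pm i$, the map $h\mapsto(L_+h,L_-h)$ consists of
invertible $2\times2$ blocks, and its determinant is $\doteq1$. Put
$\xi_e=e^{-i\theta_e/2}\eta_e$, so that $\xi_e^2=f-v$. The definitions
\eqref{eq:signs} and the value $\nu_e=\cot(\theta_e/2)$ give
\[
L_+T=iL_+,\qquad e^{i\theta_e/2}\eta_e\rho_e=\xi_{e^+},\qquad
1\pm i\nu_e=\pm\frac{i\,e^{\mp i\theta_e/2}}{\sin(\theta_e/2)} .
\]
Therefore, on the rhombus of $e$,
\[
L_+Nh=(1+i\nu_e)L_+h+(1-i\nu_e)L_+Rh=\frac{i}{\sin(\theta_e/2)}\,d_1(\xi h).
\]
This identity holds for all functions $h$ on the infinite graph, where $N$ has
real coefficients. Conjugating it gives
$L_-Nh=\frac{-i}{\sin(\theta_e/2)}\,d_1(\xi^{-1}h)$. Multiply $N$ by $\xi$ on
the right and by $L_\pm$ on the left, and apply Lemma \ref{lem:torsion} to
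$\GR$:
\[
\det N\doteq\det\begin{pmatrix}d_1\xi^2\\ d_1\end{pmatrix}\doteq\det(d_1\xi^2d_0).
\]

\emph{Conclusion.} We have $(\xi^2d_0g)(vf)=(f-v)(g(f)-g(v))$. This becomes
$(Ag)(vf)$ when the sign of $g$ is changed on the vertices of $G$. Together
with \eqref{eq:CRdet}, we obtain
\[
P\doteq\det(d_1\xi^2d_0)\doteq\det\dbar\doteq P_\Delta ,
\]
that is, $P=cz^aw^bP_\Delta$ with $c\neq0$. Both polynomials are nonzero, have
real coefficients, and are invariant under $(z,w)\mapsto(z^{-1},w^{-1})$. Hence
$c$ is real and $a=b=0$. \qed

\end{document}
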